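\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\term}{\textbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\Fw}{F_{\omega_1}}
\newcommand{\Ox}{\mathcal{O}^x}

\title{Borel graphings of the countable admissible ordinal equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arant, Kechris and Lutz proved that the equivalence relation $\omega_1^x=\omega_1^y$ is the connectedness relation of a Borel graph exactly when some real is not constructible. Their construction of the graph relies on Kumabe-Slaman forcing, ill-founded models of set theory and an absoluteness argument. We give a short proof which needs none of these. If a non-constructible parameter failed to give a graphing, then by the Mansfield-Solovay theorem a perfect set of parameters would fail, and we rule this out by an elementary coding lemma proved with Baire category and the Borel-Cantelli lemma. We also include a direct proof of the converse. Together, the two arguments show that the relation has a $\Delta^1_1(a)$ graphing if and only if $a$ is not constructible.
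\end{abstract}

\bigskip

\noindent{\bf (A)} A \term{graphing} of an equivalence relation $E$ is an undirected graph whose connected components are the $E$-classes. Its \term{diameter} is the supremum of the distances between equivalent points. An equivalence relation on a Polish space is \term{Borel graphable} if some graphing of it is Borel.

For $x\in\Cantor$, write $\omega_1^x$ for the supremum of the order types of the well-orders computable from $x$. This paper is about the analytic equivalence relation
\[
x \mathrel{\Fw} y \iff \omega_1^x=\omega_1^y,
\]
and its goal is a simpler proof of the following result.

\begin{theorem}[Arant, Kechris and Lutz {\cite[Theorem 14]{AKL}}]
\label{thm:main}
$\Fw$ has a Borel graphing if and only if $\Cantor\not\subseteq L$. In that case it has one of diameter at most $2$.
\end{theorem}

\medskip\noindent
{\bf (B)} The forward direction goes back to Arant's thesis~\cite{Arant}. It is derived in~\cite{AKL} from Martin's solution of Friedman's conjecture~\cite{Martin}.

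The harder direction is the construction of a graphing. Here one fixes a parameter $a\notin L$ and looks, in each $\Fw$-class, for reals $z$ such that $z\oplus a$ computes prescribed information, including a witness that $z$ belongs to the class. This is a statement in the style of the Posner-Robinson theorem, and the proof in~\cite{AKL} uses the standard tool for such statements, Kumabe-Slaman forcing (see~\cite{SS,JS}). That proof develops the forcing over $\omega$-models, uses ill-founded models to establish a theorem of Lutz and Siskind that it preserves $\omega_1^x$, and encodes the witness by way of the forcing language. This settles the case $\omega_1^L=\omega_1$. The remaining case is reduced to it by a Shoenfield absoluteness argument due to Goldberg. We are not aware of any other proof. In particular, Hu's recent theorem that orbit equivalence relations of Borel actions of Polish groups are Borel graphable~\cite{Hu} does not apply, since $\Fw$ is not such a relation~\cite{Becker}.

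Our proof reverses the roles of $a$ and $z$. Instead of building $z$ for a given $a$, we suppose that there is a perfect set of parameters which fail, pick $z$ \emph{first}, and then do the coding by our choice of $a$ from the perfect set. Since $z$ is already fixed when the coding takes place, a witness about $z$ is just one more real to be coded. Moreover, $z$ can be obtained by adjoining a Cohen real and then a random real, so classical theorems tell us its $\Fw$-class.

Several ingredients have precedents. The passage from coding witnesses to a graph of diameter $2$ is from~\cite[Proposition 10]{AKL}. Decoding by reading labels along a real is also how Kumabe-Slaman generics are used. Coding into elements of an arbitrary perfect set was done by Groszek and Slaman~\cite{GS} and by Lutz and Siskind~\cite{LS}, using several elements at once. The two properties of generic reals that we use, that a Cohen real guesses correctly infinitely often and that a random real eventually avoids a sequence of small sets, are standard~\cite{BJ}.

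\medskip\noindent
{\bf (C)} Section~\ref{sec:basics} states the classical results we need. Section~\ref{sec:admiss} proves Theorem~\ref{thm:main} in a form that keeps track of the parameter. Section~\ref{sec:negative} treats constructible parameters, following the outline in~\cite{AKL} but replacing the appeal to Martin's theorem with a short direct argument. The main simplification is in Sections~\ref{sec:coding} and~\ref{sec:positive}, which treat non-constructible parameters and can be read independently of Section~\ref{sec:negative}.

\section{Basic facts and tools}
\label{sec:basics}

Reals are elements of $\Cantor$, and we identify them with subsets of $\N$ when convenient. Perfect sets are nonempty. We write $\leq_T$ and $\leq_h$ for Turing and hyperarithmetic reducibility. We will use that $\Fw$ is $\Sigma^1_1$ and that $x\leq_h y$ implies $\omega_1^x\leq\omega_1^y$. We will also use that if $f$ is a continuous function from a closed subset of $\Cantor$ to $\Cantor$, then there is a real $p$ with $f(a)\leq_T p\oplus a$ for all $a$ in its domain.

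The construction of the graphing rests on the next two theorems. The first is due to Thomason~\cite{Thomason} for category and to Sacks~\cite{Sacks69} and Tanaka for measure; see also~\cite[Chapter IV]{Sacks90}.

\begin{theorem}
\label{thm:typical}
For each real $x$, the set $\{y\in\Cantor \mid \omega_1^{x\oplus y}=\omega_1^x\}$ is comeager and has measure $1$.
\end{theorem}

The category statement holds equally for $y\in\Baire$, since
\begin{equation}
\label{eq:baire}
f\longmapsto 0^{f(0)}1\,0^{f(1)}1\cdots
\end{equation}
is a computable homeomorphism from $\Baire$ onto the set of reals which are not eventually zero.

\begin{theorem}
\label{thm:coanalytic}
Let $D\subseteq\Cantor\times\Cantor$ be $\Pi^1_1$.
\begin{enumerate}
\item (Kond\^o; see~\cite[4E.4]{Mos}.) $D$ has a $\Pi^1_1$ subset which is the graph of a function and has the same projection as $D$ to the first coordinate.
\item (Mansfield, Solovay; see~\cite[Theorem 25.23]{Jech}.) If $D\not\subseteq L$, then $D$ has a perfect subset.
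\end{enumerate}
\end{theorem}

We will apply Theorem~\ref{thm:coanalytic} through the following standard consequence, which we state together with its Borel analogue.

\begin{lemma}
\label{lem:select}
Let $D\subseteq\Cantor\times\Cantor$ and let $A$ be its projection to the first coordinate. Suppose that either
\begin{enumerate}
\item $D$ is $\Pi^1_1$ and $A\not\subseteq L$, or
\item $D$ is Borel and $A$ is uncountable.
\end{enumerate}
Then $D$ contains the graph of a continuous function defined on a perfect set.
\end{lemma}

\begin{proof}
(1) By Theorem~\ref{thm:coanalytic}, $D$ has a perfect subset on which the projection is injective. By compactness, this subset is the graph of a continuous function on a perfect set.

(2) The analytic set $A$ has a perfect subset $Q$. By the Jankov-von Neumann theorem, $D$ contains the graph of a Baire measurable function on $Q$. This function is continuous on a dense $G_\delta$ subset of $Q$, which in turn has a perfect subset. (See 14.13, 18.1 and 8.38 of~\cite{Kec95}.)
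\end{proof}

The remaining facts are needed only in Section~\ref{sec:negative}. Let $\Ox$ be the set of indices of $x$-computable well-orders, and let $\Ox_\beta$ be the set of those whose order type is less than $\beta$. Proofs of the following can be found in~\cite{Sacks90,CY,Mos}.

\begin{theorem}
\label{thm:hyp}
Let $x$ be a real.
\begin{enumerate}
\item The set $\{y\mid y\leq_h x\}$ is countable and $\Pi^1_1(x)$. It contains every $y$ such that $\{y\}$ is $\Sigma^1_1(x)$.
\item Every $\Delta^1_1(x)$ set of reals is the image of a $\Pi^0_1(x)$ subset of $\Baire$ under an injective $x$-computable map.
\item $L_{\omega_1^x}[x]$ is admissible, and its reals are exactly the $y\leq_h x$.
\item Every $\Pi^1_1(x)$ subset of $\N$ is many-one reducible to $\Ox$. In any admissible set containing $x$, the map $\beta\mapsto\Ox_\beta$ is a total function on the ordinals which is $\Sigma_1$-definable from $x$.
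\end{enumerate}
\end{theorem}

\begin{theorem}[Guaspari, Kechris, Sacks; see~\cite{Kec75}]
\label{thm:self}
Each real $a\in L$ is computable from a real $x$ such that $x\in L_{\omega_1^x}$.\footnote{For example, take $\beta$ such that $a\in L_\beta$ and $L_{\beta+1}$ contains a real coding $(L_\beta,\in)$, which is possible by~\cite{BP}, and let $x$ be the join of $a$ with this code.}
\end{theorem}

\section{Graphings of $\Fw$}
\label{sec:admiss}

Every Borel graph on $\Cantor$ is $\Delta^1_1(a)$ for some real $a$. Thus Theorem~\ref{thm:main} follows at once from the next theorem.

\begin{theorem}
\label{thm:parameter}
For every real $a$, the following are equivalent.
\begin{enumerate}
\item $a\notin L$.
\item $\Fw$ has a graphing of diameter at most $2$ which is arithmetic in $a$.
\item $\Fw$ has a $\Delta^1_1(a)$ graphing.
\end{enumerate}
\end{theorem}

Clearly (2) implies (3). Proposition~\ref{prop:negative} shows that (3) implies (1), and Proposition~\ref{prop:positive} shows that (1) implies (2).

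\subsection{When the parameter is constructible}
\label{sec:negative}

We begin with a weak form of Martin's theorem~\cite{Martin}. The last step of the proof is the boundedness argument used for ``collapsing approximations'' by Bienvenu, Greenberg and Monin~\cite{BGM}.

\begin{lemma}
\label{lem:martin}
Suppose that $A\subseteq\Cantor$ is $\Delta^1_1(x)$ and that $\omega_1^{x\oplus y}=\omega_1^x$ for all $y\in A$. Then $y\leq_h x$ for all $y\in A$.
\end{lemma}

\begin{proof}
Replace $A$ with the closed subset of $\Baire$ given by Theorem~\ref{thm:hyp}(2), and then with the image of that set under~\eqref{eq:baire}. By the fact about singletons in Theorem~\ref{thm:hyp}(1), this does not change the hyperdegrees of the reals $x\oplus y$ for $y\in A$. So we may assume that all points of $\overline{A}\setminus A$ are eventually zero.

Suppose the conclusion fails, and let $T$ be the tree of initial segments of those $y\in A$ with $y\not\leq_h x$. By Theorem~\ref{thm:hyp}(1), $T$ is $\Sigma^1_1(x)$. It is also a perfect tree, since otherwise one of these reals would be a $\Sigma^1_1(x)$ singleton.

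\medskip\noindent\textit{The construction.}
Let $S_0,S_1,\ldots$ list the $\Pi^1_1(x)$ subsets of $\N$ in a uniformly $\Pi^1_1(x)$ way. Define a path $y$ through $T$ recursively. If $y{\restriction}n$ is the $e^{\text{th}}$ splitting node of $T$ that we have met, let $y(n)=1-S_e(n)$. If it is not a splitting node, move to its only successor. Then $y$ differs from every $S_e$, so $y\not\leq_h x$. Since $y\in\overline A$, it follows that $y\in A$.

Each step of this recursion asks finitely many questions about $T$ and the sets $S_e$, and we can translate these into questions about $\Ox$. The same procedure can be run with any oracle in place of $\Ox$, if we agree to output $0$ whenever the oracle says that the current node has no successor. Hence $y=\Phi(\Ox)$ for a \emph{total} computable function $\Phi\colon\Cantor\to\Cantor$.

\medskip\noindent\textit{The contradiction.}
Since $\Phi$ is continuous, for each $n$ there is a least $\beta_n<\omega_1^x$ such that $\Phi(\Ox_{\beta_n}){\restriction}n=y{\restriction}n$. The sequence $(\beta_n)$ is nondecreasing and is $\Sigma_1$-definable over the admissible set $L_{\omega_1^{x\oplus y}}[x\oplus y]$. Therefore $\lambda=\sup_n\beta_n$ is less than $\omega_1^{x\oplus y}=\omega_1^x$. The sets $\Ox_{\beta_n}$ increase to $\Ox_\lambda$, so by continuity $y=\Phi(\Ox_\lambda)$. But $\Ox_\lambda\leq_h x$, and thus $y\leq_h x$.
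\end{proof}

\begin{proposition}
\label{prop:negative}
If $a\in L$, then $\Fw$ has no $\Delta^1_1(a)$ graphing.
\end{proposition}

\begin{proof}
Suppose $G$ is such a graphing and take $x\geq_T a$ as in Theorem~\ref{thm:self}. If $y\mathrel{\Fw}x$, then $x\in L_{\omega_1^y}$, so $x\leq_h y$ and hence $\omega_1^{x\oplus y}=\omega_1^y=\omega_1^x$.

Now let $u\leq_h x$ be in the class of $x$. The neighbors of $u$ form a $\Delta^1_1(x)$ subset of this class, so by Lemma~\ref{lem:martin} they are all hyperarithmetic in $x$. By induction on distance, the same is true of the entire component of $x$, which is therefore countable. However, the class of $x$ is uncountable by Theorem~\ref{thm:typical}.
\end{proof}

\subsection{The coding lemma}
\label{sec:coding}

The next lemma takes the place of Kumabe-Slaman forcing.

\begin{lemma}
\label{lem:coding}
Let $P\subseteq\Cantor$ be perfect and let $x$ be a real. Then there is some $z\mathrel{\Fw}x$ such that for every real $b$, there is some $a\in P$ with $b\leq_T z\oplus a$.
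\end{lemma}

Here is the idea. The real $z$ will specify, for each $n$, a coloring of $\Cantor$ with finitely many colors. Two of these colors stand for $0$ and $1$ and the rest are blank, so each $a$ spells out a sequence of bits. We want to make $a\in P$ spell out $b$ by choosing its colors one at a time. If the colorings are generic, then infinitely often we may choose any color we like. If the two special colors are random, then at almost all other steps we can choose a blank one.

\begin{proof}
Let $k_n=2^{3^n}$, so that $k_0\cdots k_{n-1}\leq\sqrt{k_n}$. Let $Z_n=\mathbb{Z}/k_n\mathbb{Z}$ and let $H_n$ be the set of continuous functions $\Cantor\to Z_n$. Each such function is given by a finite table, so we may computably identify $\prod_n H_n$ with $\Baire$. Since each $k_n$ is a power of $2$, we may also computably identify $\prod_n Z_n$, carrying the product of the uniform measures, with $\Cantor$, carrying its usual measure. We will take $z=x\oplus c\oplus r$ for suitable $c\in\prod_n H_n$ and $r\in\prod_n Z_n$.

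\medskip\noindent\textit{Choosing $c$.}
Given $c$, an \term{$n$-cell} is a nonempty set of the form
\[
\{a\in P \mid c_0(a)=i_0,\ \ldots,\ c_{n-1}(a)=i_{n-1}\}.
\]
The $n$-cells partition $P$ into at most $\sqrt{k_n}$ pieces. Each piece is clopen in $P$ and therefore infinite. Say that $n$ is \term{free} if $c_n$ maps every $n$-cell onto $Z_n$.

Whatever $c_0,\ldots,c_{n-1}$ are, some choice of $c_n$ makes $n$ free: pick $k_n$ points from each $n$-cell and note that a continuous function can take any prescribed values on a finite set. Thus for each $l$, the set of $c$ for which some $n\geq l$ is free is open and dense. By Theorem~\ref{thm:typical}, we can fix $c$ such that infinitely many $n$ are free and $\omega_1^{x\oplus c}=\omega_1^x$.

\medskip\noindent\textit{Choosing $r$.}
For each $n$ and each $n$-cell $C$, fix a value $v_n(C)$ which $c_n$ takes on $C$. If $r_n\in Z_n$ is uniformly random, the probability that $v_n(C)-r_n\in\{0,1\}$ for some $n$-cell $C$ is at most $2/\sqrt{k_n}$. These bounds are summable. So by the Borel-Cantelli lemma and Theorem~\ref{thm:typical} (applied to $x\oplus c$), we can fix $r$ and $m\in\N$ such that $\omega_1^{x\oplus c\oplus r}=\omega_1^x$ and
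\begin{equation}
\label{eq:blank}
v_n(C)-r_n\notin\{0,1\}\quad\text{for all $n\geq m$ and all $n$-cells $C$.}
\end{equation}

\medskip\noindent\textit{Verification.}
Let $b$ be given and let $n_0<n_1<\cdots$ list the free numbers which are at least $m$. Define $n$-cells $C_n$ by setting $C_0=P$ and $C_{n+1}=\{a\in C_n\mid c_n(a)=i_n\}$, where
\[
i_n=\begin{cases}
r_n+b(j) & \text{if } n=n_j,\\
v_n(C_n) & \text{if $n$ is not any of the $n_j$.}
\end{cases}
\]
In both cases $C_{n+1}$ is nonempty, so by compactness there is some $a\in\bigcap_n C_n$. By~\eqref{eq:blank}, if we delete all terms other than $0$ and $1$ from the sequence $(c_n(a)-r_n)_{n\geq m}$, then what remains is $b$. Hence $b\leq_T z\oplus a$.
\end{proof}

\subsection{When the parameter is not constructible}
\label{sec:positive}

Since $\Fw$ is $\Sigma^1_1$, we can fix an arithmetic relation $W\subseteq(\Cantor)^3$, symmetric in its first two arguments, such that
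\[
x\mathrel{\Fw}y\iff\exists w\ W(x,y,w).
\]
It will be convenient to chain such witnesses together.

\begin{definition}
A real $d$ \term{links} $x$ to $y$ if there are reals $u_0,\ldots,u_n$ and $w_0,\ldots,w_{n-1}$, all computable from $d$, such that $u_0=x$, $u_n=y$ and $W(u_i,u_{i+1},w_i)$ holds for each $i<n$.
\end{definition}

This is an arithmetic condition on $(d,x,y)$, and $x\mathrel{\Fw}y$ holds if and only if some real links $x$ to $y$. For fixed $d$, linking is symmetric and transitive. If $d$ links $x$ to $y$, then so does every real that computes $d$.

\begin{lemma}
\label{lem:witness}
Suppose $a\notin L$. Then for all reals $x$ and $b$, there is a real $z$ such that $z\oplus a$ computes $b$ and links $x$ to $z$.
\end{lemma}

\begin{proof}
Let $D$ be the set of triples $(a,x,b)$ for which there is no such $z$, and note that $D$ is $\Pi^1_1$. Suppose that some triple in $D$ has a non-constructible first coordinate. By Lemma~\ref{lem:select}(1), viewing $(x,b)$ as a single real, there are a perfect set $Q$ and continuous maps $a\mapsto x_a$ and $a\mapsto b_a$ on $Q$ such that
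\[
(a,x_a,b_a)\in D\quad\text{for all } a\in Q.
\]

\noindent\textit{Passing to a single class.}
Fix a homeomorphism $h\colon\Cantor\to Q$ and a real $q$ such that $x_{h(t)}\leq_T q\oplus t$ for all $t$. By Theorem~\ref{thm:typical}, comeager many $t$ satisfy
\[
\omega_1^{x_{h(t)}}\leq\omega_1^{q\oplus t}=\omega_1^q.
\]
As $\omega_1^q$ is countable, there is a real $x$ such that $x_a\mathrel{\Fw}x$ for uncountably many $a\in Q$. Apply Lemma~\ref{lem:select}(2) to the Borel set $\{(a,w)\mid a\in Q\text{ and }W(x_a,x,w)\}$. This gives a perfect set $P\subseteq Q$ and a continuous map $a\mapsto w_a$ on $P$ such that $W(x_a,x,w_a)$ holds for all $a\in P$. By continuity, there is a real $p\geq_T x$ such that for all $a\in P$, the real $p\oplus a$ computes $x_a$, $b_a$ and $w_a$. In particular, $p\oplus a$ links $x_a$ to $x$.

\medskip\noindent\textit{The contradiction.}
Let $z\mathrel{\Fw}x$ be given by Lemma~\ref{lem:coding} for $P$ and $x$, and let $d$ link $x$ to $z$. By the choice of $z$, there is some $a\in P$ with $p\oplus d\leq_T z\oplus a$. Then $z\oplus a$ computes $b_a$, links $x_a$ to $x$, and links $x$ to $z$. So it also links $x_a$ to $z$, contrary to $(a,x_a,b_a)\in D$.
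\end{proof}

\begin{proposition}
\label{prop:positive}
If $a\notin L$, then $\Fw$ has a graphing of diameter at most $2$ which is arithmetic in $a$.
\end{proposition}

\begin{proof}
Let distinct reals $x$ and $y$ be adjacent when $x\oplus y\oplus a$ links $x$ to $y$. This graph is arithmetic in $a$ and is contained in $\Fw$. Given $x\mathrel{\Fw}y$, let $b$ link $x$ to $y$ and take $z$ as in Lemma~\ref{lem:witness}. Then $z\oplus a$ links $z$ to $x$ and $x$ to $y$, and hence also $z$ to $y$. So each of $x$ and $y$ is equal or adjacent to $z$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:parameter} and~\ref{thm:main}.

\begin{remark}
It is also shown in~\cite{AKL} that $\Fw$ has the \emph{Borel witness coding property} if there is a non-constructible real. Lemma~\ref{lem:witness} gives this as well. In the terminology of~\cite[Definitions 8 and 9]{AKL}, take the unfolding consisting of all $(x,y,d)$ such that $x=y$ or $d$ links $x$ to $y$, and the function $z\mapsto z\oplus a$ for any $a\notin L$.
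\end{remark}

\begin{thebibliography}{99}

\bibitem{Arant} T. Arant, \emph{The effective theory of graphs, equivalence relations, and Polish spaces}, PhD thesis, UCLA, 2019.

\bibitem{AKL} T. Arant, A. S. Kechris and P. Lutz, Borel graphable equivalence relations, arXiv:2409.08624.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Becker} H. Becker, The topological Vaught's conjecture and minimal counterexamples, \emph{J. Symbolic Logic} 59 (1994).

\bibitem{BGM} L. Bienvenu, N. Greenberg and B. Monin, Continuous higher randomness, \emph{J. Math. Log.} 17 (2017).

\bibitem{BP} G. Boolos and H. Putnam, Degrees of unsolvability of constructible sets of integers, \emph{J. Symbolic Logic} 33 (1968).

\bibitem{CY} C. T. Chong and L. Yu, \emph{Recursion Theory: Computational Aspects of Definability}, De Gruyter, 2015.

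\bibitem{GS} M. J. Groszek and T. A. Slaman, A basis theorem for perfect sets, \emph{Bull. Symbolic Logic} 4 (1998).

\bibitem{Hu} X.-Y. Hu, Borel graphings of Polish group actions, arXiv:2612.11812.

\bibitem{JS} H. R. Jananthan and S. G. Simpson, Turing degrees of hyperjumps, arXiv:2101.08818.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kec75} A. S. Kechris, The theory of countable analytical sets, \emph{Trans. Amer. Math. Soc.} 202 (1975).

\bibitem{Kec95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LS} P. Lutz and B. Siskind, Part 1 of Martin's Conjecture for order-preserving and measure preserving functions, \emph{J. Amer. Math. Soc.} 38 (2025).

\bibitem{Martin} D. A. Martin, Proof of a conjecture of Friedman, \emph{Proc. Amer. Math. Soc.} 55 (1976), 129.

\bibitem{Mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

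\bibitem{Sacks69} G. E. Sacks, Measure-theoretic uniformity in recursion theory and set theory, \emph{Trans. Amer. Math. Soc.} 142 (1969).

\bibitem{Sacks90} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{SS} R. A. Shore and T. A. Slaman, Defining the Turing jump, \emph{Math. Res. Lett.} 6 (1999).

\bibitem{Thomason} S. K. Thomason, The forcing method and the upper semilattice of hyperdegrees, \emph{Trans. Amer. Math. Soc.} 129 (1967).

\end{thebibliography}

\end{document}
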